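# The Diversity-Multiplexing Trade-off of Multi-Access Without Channel Knowledge, and the Cost of a Shared Relay

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper determines the optimal diversity-multiplexing trade-off of the Rayleigh block-fading multi-access channel when no terminal knows the channel. The result holds for any numbers of users and antennas and any rates, provided the block is at least as long as the classical coherent theory requires plus one symbol per transmit antenna. The optimal scheme layers the transmit powers and lets strong antennas send data during the pilots of weak ones. The converse covers all codes. We then add one shared half-duplex relay to $K$ single-antenna users. In explicit ranges of light and heavy load, the optimal trade-off is the coherent cut-set trade-off with exactly $K+1$ symbols removed from the block. In those ranges the relay costs one symbol, however many users share it.

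## I. Introduction

### A. Motivation

Chen, Azarian and Laneman [1] argued that one relay shared by many users is an economical source of diversity, since every user benefits and the cost is divided among them. Their analysis of the multi-access relay channel (MARC) gives the destination every fading coefficient, including those of the user-relay links. The theory of the multi-access channel (MAC) on which it rests [3] also assumes an informed receiver.

With $K$ users, the MARC has $2K+1$ coefficients, and they must be learned in the same block that carries the data. Whether the economy of sharing survives depends on two questions. What is the best diversity-multiplexing trade-off (DMT) of the MAC when nothing is given to the receiver? How much more of the block does a relay consume?

### B. Related Research

The DMT was introduced in [2] and found for the coherent MAC in [3], for blocks of length at least $M+n-1$, with $M$ transmit antennas in total and $n$ receive antennas. For the coherent two-user MARC, dynamic decode-forward [4], compress-forward [5] and multi-access amplify-forward (MAF) [1] each meet the cut-set bound on part of the rate range. Quantize-forward meets it everywhere [6]; see also [7].

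The noncoherent block-fading model is due to [8], and its single-user degrees of freedom were found in [9]. Zheng and Tse studied the single-user noncoherent DMT in [10], and we claim no novelty for that special case. Multiuser and relay results include degrees of freedom for coding over many blocks [11]–[13] and training-based distributed space-time codes [14]. To our knowledge, the optimal noncoherent DMT was not known for either the MAC or the MARC.

We use several earlier ideas:

- the division into type-$\mathcal S$ errors [3];
- change-of-measure converses with an auxiliary output law, as in [15];
- the random mapping of a quantized relay observation [7];
- scaling that observation by a channel estimate before quantizing it [13].

Sending data during another terminal's pilots is related to product superposition [12].

### C. Summary of Results

Let $T$ be the block length. Theorem 1 gives the optimal noncoherent DMT of the multi-antenna MAC for $T\ge 2M+n-1$. It reduces the choice among all codes to the choice of one power exponent per antenna. Corollary 1 gives closed forms for single-antenna users. Orthogonal pilots at full power are optimal at light load. Near full load, with one receive antenna, they are strictly suboptimal.

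Theorem 2 treats the single-antenna half-duplex MARC. It gives an upper bound for arbitrary relays and two protocols that meet it in the stated ranges. For the two-user channel of [1], it determines the optimum at every multiplexing gain $0<r<1/2$ other than $1/4$, for all sufficiently large $T\equiv3\pmod 6$. Section III lists the cases that remain open.

## II. Model and Protocols

### A. Notation

The SNR is $\rho$, and $\lambda=(\ln\rho)^2$. We write $a\,\dot\le\,b$ if $a\le\rho^{o(1)}b$, uniformly in any variables conditioned on, and $a\doteq b$ if this holds in both directions. A probability is *negligible* if it decays faster than every power of $\rho$. Constants depend only on the dimensions. Matrix norms are Frobenius norms, and $\preceq$ is the semidefinite order. A row vector $y$ has covariance $E[y^*y]$.

We need three matrix facts.

**(F1) Pivoting.** Order the rows $x_j$ of a matrix $X$ greedily, each time choosing the row farthest from the span of those already chosen. Let $e_j$ be the Gram–Schmidt residuals. They are orthogonal, their norms are nonincreasing, and
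$$x_j=e_j+\sum_{i<j}l_{ji}e_i,\qquad |l_{ji}|\le1 .$$
This triangular transformation and its inverse are bounded. Hence $X^*X$ and $\sum_j e_j^*e_j$ are within constant factors of each other in the order $\preceq$, and the $j$th singular value of $X$ is within a constant factor of $\|e_j\|$.

**(F2)** If $A,B\succeq0$ have eigenvalues $a_j,b_j$, both listed in decreasing order, then $\det(A+B)\ge\prod_j(a_j+b_j)$ [16].

**(F3)** If $A\succeq I$ and $B\succeq C\succeq0$, then
$$\frac{\det(A+B)}{\det(A+C)}\le\frac{\det(I+B)}{\det(I+C)}.$$
To see this, differentiate the log-determinants along the segment from $C$ to $B$.

### B. Model

In the MAC, $K$ users have $M$ antennas in total and the destination has $n$. It receives
$$Y=HX+Z, \tag{1}$$
where $X$ is $M\times T$, and $H$ and $Z$ have independent $\mathcal{CN}(0,1)$ entries. No terminal knows $H$. Given $X$, the rows of $Y$ are therefore independent zero-mean Gaussian vectors with covariance
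$$\Sigma(X)=I+X^*X .$$

User $k$ sends an independent uniform message $w_k$, from a set of size $\doteq\rho^{Tr_k}$ with $r_k>0$, in one block and with average energy at most $T\rho$. A family of codes has diversity $\liminf(-\log P_e/\log\rho)$, where $P_e$ is the joint error probability. The supremum over all families is denoted by $d$. For a set $\mathcal S$ of users, $r_{\mathcal S}=\sum_{k\in\mathcal S}r_k$, and $\mathcal A(\mathcal S)$ is the set of their antennas.

In the MARC, all terminals have one antenna and all users have multiplexing gain $r$. The destination and the relay receive
$$y_t=\sum_k h_kx_{kt}+h_0x_{0t}+z_t,\qquad y'_t=\sum_k g_kx_{kt}+z'_t .$$
All coefficients and noises are independent $\mathcal{CN}(0,1)$ and unknown to every terminal. In each slot the relay either listens or sends a function $x_{0t}$ of its earlier observations. It has the same energy constraint as a user.

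### C. Multi-Access with Layered Pilots

Give antenna $j$ a power exponent $p_j\in[0,1]$, and number the antennas so that $p_1\ge\dots\ge p_M$. Antenna $j$ is silent before slot $j$, sends the pilot $\rho^{p_j/2}$ in slot $j$, and sends $\rho^{p_j/2}u_{jt}$ in each slot $t>j$. The symbols $u_{jt}$ are drawn independently from $\mathcal{CN}(0,1)$ for each message of the user who owns the antenna.

A message tuple with codeword matrix $X$ is *consistent* if $\|x_j\|^2\le\lambda\rho^{p_j}$ for all $j$ and
$$\operatorname{tr}\big(Y\Sigma(X)^{-1}Y^*\big)\le\lambda .$$
The destination outputs a consistent tuple.

Put $p_t=0$ for $t>M$ and $|p|=\sum_jp_j$. For $\theta\ge0$ define
$$F_p(\theta)=\sum_{t=1}^T(\theta-p_t)^+=T\theta-\sum_{j=1}^M\min(p_j,\theta).$$
For a set $\mathcal A$ of antennas, list their exponents as $p^{\mathcal A}_1\ge p^{\mathcal A}_2\ge\cdots$. For $\boldsymbol\theta=(\theta_1\ge\dots\ge\theta_n\ge0)$ define
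$$c_{\mathcal A}(p,\boldsymbol\theta)=\sum_{i=1}^n\sum_{j=1}^{|\mathcal A|}\big(p_j^{\mathcal A}-\theta_{\min(i,j)}\big)^+,$$
$$\delta_{\mathcal A}(p,r)=\min\Big\{c_{\mathcal A}(p,\boldsymbol\theta):\ \sum_{i=1}^nF_p(\theta_i)\le Tr\Big\}. \tag{2}$$
Here $\theta_i$ is the received level of the $i$th spatial direction, $F_p(\theta_i)$ is the information it carries, and $c_{\mathcal A}$ is the exponent of the fade. Problem (2) is a linear program.

**Theorem 1.** *If $T\ge2M+n-1$, the optimal diversity of the noncoherent MAC is*
$$d=\sup_{p\in[0,1]^M}\ \min_{\mathcal S\ne\emptyset}\ \delta_{\mathcal A(\mathcal S)}(p,r_{\mathcal S}). \tag{3}$$
*The right side is an upper bound for every $T\ge M$.*

*Proof of achievability.* Given $X$, the trace in the decoding rule is a sum of $nT$ unit exponential variables. The transmitted tuple is thus consistent except with negligible probability.

Fix $\mathcal S$ and put $\mathcal A=\mathcal A(\mathcal S)$. Let $P_{\mathcal S}$ be the ensemble probability that some consistent tuple is wrong exactly for the users in $\mathcal S$. Condition on the transmitted codewords of the other users. Let $f$ be the resulting density of $Y$, averaged over $H$, $Z$ and the codewords of $\mathcal S$.

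*Step 1: Union bound.* If $X'$ is consistent, Hadamard's inequality gives $\det\Sigma(X')\,\dot\le\,\rho^{|p|}$. The output density given $X'$, evaluated at $Y/\sqrt\lambda$, is then $\dot\ge\,\rho^{-n|p|}$. By Markov's inequality, a competing tuple is consistent with probability $\dot\le\,\rho^{n|p|}f(Y/\sqrt\lambda)$.

Since $Y$ is a mixture of zero-mean Gaussians, the density of $Y/\sqrt\lambda$ is at most $\lambda^{nT}f$. Consequently,
$$P_{\mathcal S}\ \dot\le\ \int\varphi(f(Y))\,dY,\qquad \varphi(v)=v\min\{1,\rho^{Tr_{\mathcal S}+n|p|}v\}. \tag{4}$$

*Step 2: Channel types.* Let $h_j$ be the columns of $H$. Let $B$ have columns $\rho^{p_j/2}h_j$, $j\in\mathcal A$, and singular values $\sigma_1\ge\dots\ge\sigma_n\ge0$. When $\|H\|^2\le\lambda$, define the type $\boldsymbol\theta$ of $H$ by
$$\theta_i\ln\rho=\big\lceil\ln\max(1,\sigma_i^2)\big\rceil .$$
The event $\|H\|^2>\lambda$ forms one more type, of negligible probability. There are $J\doteq1$ types.

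Split $f=\sum_{\boldsymbol\theta}f_{\boldsymbol\theta}$ by type, so that $f_{\boldsymbol\theta}$ has total mass $\Pr(\boldsymbol\theta)$. The function $\varphi$ is increasing and $\varphi(Jv)\le J^2\varphi(v)$. Hence
$$\varphi(f)\le J^2\sum_{\boldsymbol\theta}\varphi(f_{\boldsymbol\theta}). \tag{5}$$

*Step 3: Height of $f_{\boldsymbol\theta}$.* Expose the columns of $Y$ in time order, and expose $h_t$ just after column $t$. Given the past, column $t\le M$ is Gaussian with covariance
$$\Psi_t=(1+\rho^{p_t})I+\sum_{j<t,\ j\in\mathcal A}\rho^{p_j}h_jh_j^* .$$
For $t>M$ its covariance is $\Psi_t=I+BB^*$.

If $\|H\|^2\le\lambda$, the terms of $BB^*$ with $j\ge t$ sum to at most $\lambda\rho^{p_t}I$. Thus $(1+\lambda)\Psi_t\succeq\rho^{p_t}I+BB^*$ for all $t$. On type $\boldsymbol\theta$ this gives
$$\det\Psi_t\ \dot\ge\ \rho^{\sum_i\max(p_t,\theta_i)}.$$

The joint density of $(Y,H)$ is the product of the conditional densities of the columns of $Y$ and those of the $h_t$. The former are at most $1/\det\Psi_t$. For fixed $Y$, the product of the latter integrates to one over $H$. Therefore
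$$f_{\boldsymbol\theta}(Y)\ \dot\le\ \rho^{-n|p|-\sum_iF_p(\theta_i)}. \tag{6}$$

*Step 4: Mass of $f_{\boldsymbol\theta}$.* The rows $b_i$ of $B$ are independent, with covariance $D=\operatorname{diag}(\rho^{p_j})_{j\in\mathcal A}$. At the cost of a factor $n!$, suppose their pivot order is the natural order. By (F1), type $\boldsymbol\theta$ implies that their residuals satisfy $\|e_i\|^2=O(\rho^{\theta_i})$, and that
$$b_i\Gamma_i^{-1}b_i^*=O(1),\qquad \Gamma_i=\rho^{\theta_i}I+\sum_{i'<i}e_{i'}^*e_{i'} .$$

The matrix $\Gamma_i$ depends only on earlier rows. When those rows satisfy their residual bounds, its $j$th largest eigenvalue is $O(\rho^{\theta_{\min(i,j)}})$. By Markov's inequality and (F2), the conditional probability of the displayed condition is at most a constant times
$$E\,e^{-b_i\Gamma_i^{-1}b_i^*}=\frac{\det\Gamma_i}{\det(\Gamma_i+D)}\ \dot\le\ \rho^{-\sum_j(p_j^{\mathcal A}-\theta_{\min(i,j)})^+}.$$
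Multiplying over $i$ gives
$$\Pr(\boldsymbol\theta)\ \dot\le\ \rho^{-c_{\mathcal A}(p,\boldsymbol\theta)}. \tag{7}$$

*Step 5: The exponent.* By (4)–(7), $P_{\mathcal S}$ has exponent at least
$$\inf_{\boldsymbol\theta}\Big[c_{\mathcal A}(p,\boldsymbol\theta)+\Big(\sum_iF_p(\theta_i)-Tr_{\mathcal S}\Big)^+\Big].$$
Suppose the positive part is nonzero. Lower the largest entries of $\boldsymbol\theta$ together until it vanishes. While $k$ entries are moving, $\sum_iF_p(\theta_i)$ falls at rate at least $k(T-M)$, and $c_{\mathcal A}$ rises at rate at most $k(M+n-1)$. Since $T-M\ge M+n-1$, the objective does not increase. The infimum is therefore $\delta_{\mathcal A}(p,r_{\mathcal S})$.

Finally, Markov's inequality selects deterministic codebooks whose error probability and energies are within constant factors of their ensemble means. Rescaling $\rho$ by a constant meets the energy constraints. ∎

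We state the converse in a form that also covers relays.

**Lemma 1.** *In (1), let $M\le T$. Let $X$ be any function of the messages $w$ and of a random variable $\omega$ independent of $(w,H,Z)$, with $E\|X\|^2=O(\rho)$. For every family of codes there is a vector $p\in[0,1]^M$ with the following property. If $\mathcal S$ is nonempty and the rows of $X$ outside $\mathcal A$ are determined by $(w_{\mathcal S^c},\omega)$, then the diversity of the family is at most $\delta_{\mathcal A}(p,r_{\mathcal S})$.*

*Proof.* *Step 1: Choice of $p$.* With probability at least $1/2$, $\|X\|^2=O(\rho)$. Classify such $X$ by the pivot order of its rows and by the integers $\lceil\ln(1+\|e_j\|^2)\rceil$. There are $\doteq1$ classes, so some class $\mathcal T$ has probability $\doteq1$.

Pass to a subsequence of $\rho$ and relabel the rows. On $\mathcal T$, the pivot order is now the natural order and $1+\|e_j\|^2\doteq\rho^{p_j}$, for a fixed $p$ with $1\ge p_1\ge\dots\ge p_M\ge0$. By (F1),
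$$\det\Sigma(X)\doteq\rho^{|p|}. \tag{19}$$

*Step 2: Two auxiliary laws.* Fix $\boldsymbol\theta$ with $\sum_iF_p(\theta_i)<Tr_{\mathcal S}$. Let $e_j(\theta)$ be $e_j$ shortened to squared length $\min(\|e_j\|^2,\rho^\theta)$. Write $Y_i$ for row $i$ of $Y$, and set
$$N=I+\sum_{j\notin\mathcal A}x_j^*x_j,\qquad C_i=\sum_{j=1}^Me_j(\theta_i)^*e_j(\theta_i),\qquad G_i=\sum_{i'<i}Y_{i'}^*Y_{i'} .$$

Let $P$ be the true density of $Y$ given $X$. Define densities $V$ and $Q$ row by row. Given the earlier rows, $Y_i$ is zero-mean Gaussian with covariance
$$N+G_i+C_i\quad\text{under }V,\qquad N+G_i+\rho^{\theta_i}I\quad\text{under }Q .$$
The law $Q$ does not depend on $w_{\mathcal S}$.

*Step 3: Decoding fails under $V$.* The residuals are orthogonal, so $C_i\preceq\rho^{\theta_i}I$. The exponential factor in $V/Q$ is thus at most one. By (F3), for every $Y$ and every $X\in\mathcal T$,
$$\frac VQ\le\prod_i\frac{\det(N+G_i+\rho^{\theta_i}I)}{\det(N+G_i+C_i)}\le\prod_i\frac{(1+\rho^{\theta_i})^T}{\det(I+C_i)}\doteq\rho^{\sum_iF_p(\theta_i)} .$$

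For fixed $(w_{\mathcal S^c},\omega)$, the decoding regions of the different $w_{\mathcal S}$ are disjoint, so their $Q$-probabilities sum to at most one. It follows that
$$\Pr\nolimits_V(\text{correct decoding}\mid\mathcal T)\ \dot\le\ \rho^{\sum_iF_p(\theta_i)-Tr_{\mathcal S}}\longrightarrow0. \tag{8}$$

*Step 4: Comparison with the true channel.* For every $Y$,
$$\frac PV\ge\prod_i\frac{\det(N+C_i+G_i)}{\det\Sigma(X)}\,\exp\!\big(-Y_i\Sigma(X)^{-1}Y_i^*\big). \tag{9}$$
By (F1), $N+C_i\preceq O(1)\Sigma(X)$. Induction on $i$ gives $E_V[Y_i^*Y_i]\preceq O(1)\Sigma(X)$. With $V$-probability tending to one, the quadratic forms in (9) therefore sum to at most $\sqrt{\ln\rho}$.

It remains to bound the numerators. Let $a(j)$ be the $j$th index in $\mathcal A$. Put $v_j=e_{a(j)}(\theta_j)$ for $j\le|\mathcal A|$, and $v_j=0$ otherwise. The conditional covariance of $Y_j$ dominates $v_j^*v_j$.

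Suppose $U\succ0$ is determined by the rows before $Y_j$. Conditionally on those rows, $Y_jU^{-1}Y_j^*$ stochastically dominates $|\xi|^2v_jU^{-1}v_j^*$, where $\xi\sim\mathcal{CN}(0,1)$. Hence, except with probability at most $1/\ln\rho$,
$$\det(U+Y_j^*Y_j)\ge\frac{\det(U+v_j^*v_j)}{\ln\rho}.$$
Apply this successively for $j=i-1,\dots,1$. With $V$-probability tending to one,
$$\det(N+C_i+G_i)\ \dot\ge\ \det\Big(N+C_i+\sum_{j<i}v_j^*v_j\Big)\ge\det(I+R^*R).$$
Here $R$ has row $x_j$ in each position $j\notin\mathcal A$, and row $e_{a(j)}(\theta_{\min(i,j)})$ in position $a(j)$.

Row $j$ of $R$ lies in the span of $e_1,\dots,e_j$. Let $\mu_j$ be the squared length of its component along $e_j$. The principal minor of $RR^*$ on any set of rows is a Gram determinant, and is at least the product of the corresponding $\mu_j$. Since $\det(I+RR^*)$ is the sum of all principal minors,
$$\det(I+R^*R)\ge\prod_j\max(1,\mu_j)\doteq\rho^{|p|-\sum_j(p_j^{\mathcal A}-\theta_{\min(i,j)})^+}.$$

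Substituting in (9), we have $P/V\,\dot\ge\,\rho^{-c_{\mathcal A}(p,\boldsymbol\theta)}$ on an event whose $V$-probability tends to one, uniformly on $\mathcal T$. Together with (8) and $\Pr(\mathcal T)\doteq1$, this gives
$$P_e\ \dot\ge\ \rho^{-c_{\mathcal A}(p,\boldsymbol\theta)}$$
along the subsequence.

Finally, $F_p$ is convex and $F_p(0)=0$. If $\boldsymbol\theta$ is feasible in (2), then $(1-\epsilon)\boldsymbol\theta$ is strictly feasible. Letting $\epsilon\to0$ proves the lemma. ∎

*Proof of the converse in Theorem 1.* Apply Lemma 1 with $\mathcal A=\mathcal A(\mathcal S)$ for each $\mathcal S$. The vector $p$ is the same for all of them. ∎

The next bound is used twice in obtaining closed forms.

**Lemma 2.** *Let $n=1$ and $L=T-M\ge1$, and let $\mathcal A$ contain all $M$ antennas. If $0<u\le1-(M-1)/T$, then $\delta_{\mathcal A}(p,Lu/T)\le M(1-u)$ for every $p$.*

*Proof.* Choose $\theta$ with $F_p(\theta)=Lu$. Then $\theta\le u\le1$. If exactly $J$ exponents are below $\theta$, then $F_p(\theta)\le(L+J)\theta$. The cost is therefore at most
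$$(M-J)\Big(1-\frac{Lu}{L+J}\Big)=M(1-u)-J\Big[1-u-\frac{(M-J)u}{L+J}\Big].$$
For $J\ge1$ the bracket is at least $1-uT/(L+1)\ge0$. ∎

**Corollary 1.** *Consider $K$ single-antenna users with common gain $r$. Let $T\ge2K+n-1$ and $\bar r=Tr/(T-K)$.*

1. *If $\bar r\le\min\{1,n/(K+1)\}$, then $d=n(1-\bar r)$.*
2. *If $n=1$ and $K\bar r\le1-(K-1)/T$, then $d=\min\{1-\bar r,\ K(1-K\bar r)\}$.*
3. *If $n=1$, then $d>0$ exactly when $r<r_{\max}$, where*
$$r_{\max}=\Big(T\sum_{j=1}^K\frac1{T-j}\Big)^{-1}.$$

*Proof.* For $p\equiv1$, problem (2) is the program of [2]. Its value is $d_{|\mathcal A|,n}(Tr_{\mathcal S}/(T-M))$, where $d_{m,n}$ linearly interpolates the points $(k,(m-k)(n-k))$ and is zero beyond $\min(m,n)$. By [3], $\min_{1\le s\le K}d_{s,n}(s\bar r)=n(1-\bar r)$ in the range of part 1. For $n=1$ and $K\bar r\le1$, this minimum is the expression in part 2, since $s(1-s\bar r)$ is concave in $s$.

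For the upper bounds, let $\mathcal S$ be the weakest user and take $\boldsymbol\theta=(\min(\bar r,p_K),0,\dots,0)$. This is feasible and costs at most $n(1-\bar r)$. Lemma 2 with $u=K\bar r$ supplies the other bound in part 2.

For part 3, write $F_j=F_p(p_j)$ and $F_{K+1}=0$. All the terms in (3) are positive exactly when $F_j>(K-j+1)Tr$ for every $j$. Moreover,
$$p_1=\sum_{j=1}^K\frac{F_j-F_{j+1}}{T-j},$$
and each $F_j$ has a positive coefficient in this sum. Thus $p_1\le1$ forces $r<r_{\max}$. Conversely, $p_j=Tr_{\max}\sum_{i=j}^K(T-i)^{-1}$ gives $F_j=(K-j+1)Tr_{\max}$. ∎

### D. Relaying with One Pilot

Let $K\ge2$, and put
$$L=T-K-1\ge1,\qquad r'=\frac{Tr}{L},\qquad d^\star(r')=\min\{2(1-r'),\ (K+1)(1-Kr')\}.$$
The function $d^\star$ is the cut-set bound of the coherent MARC.

In both protocols, each user first sends the pilot $\sqrt\rho$ in a slot of its own. The relay uses one further slot for its own pilot. The other $L$ slots carry data symbols $\sqrt\rho\,u$, where the $u$ are drawn independently and uniformly from the unit disc, for each message and each relay index.

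The destination's pilot observations are $\hat h_0,\dots,\hat h_K$. The relay rounds each received sample to the nearest Gaussian integer, and its rounded pilots are $\hat g_1,\dots,\hat g_K$. It listens, computes an *index*, and sends the codeword of that index.

Let $\Delta=(K+2)(\lambda+1)$. A pair consisting of a message tuple and an index *fits* if
$$\Big|y_t-\sum_{k=0}^K\hat h_ku_{kt}\Big|\le\Delta$$
in every data slot. Here the $u_{kt}$ are the symbols prescribed by the pair, and are zero for silent terminals.

*Protocol A: decode or quantize.* All users transmit in every data slot. The relay listens during the first $\ell$ data slots, where $L/2\le\ell<L$, and transmits in the rest. Its rounded observation is $a=(\hat g_1,\dots,\hat g_K,a_1,\dots,a_\ell)$.

Call such a vector *compatible* with a tuple $w$ if $|\hat g_k|\le3\lambda\sqrt\rho$ for all $k$ and
$$\Big|a_t-\sum_k\hat g_ku_{kt}(w_k)\Big|\le\Delta\qquad(1\le t\le\ell).$$
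If exactly one tuple is compatible with $a$, the index is that tuple. Otherwise the index is $a$.

The destination first looks for a fitting pair $(w',w')$. If there is none, it looks for a fitting pair $(w',a')$ with $a'$ compatible with $w'$. It outputs $w'$.

*Protocol B: normalize and quantize.* Suppose $L=(K+1)\ell$. Each user transmits alone for $\ell$ slots while the relay listens. In the last $\ell$ slots, all users and the relay transmit.

The relay sets $b_k=\lfloor\log_2|\hat g_k|\rfloor$. It multiplies each of its samples from user $k$ by $2^{b_k}/\hat g_k$ and rounds again, obtaining $a_{kt}$. If $\hat g_k=0$, it sets $b_k=a_{kt}=0$. The index is $(b_k,a_{kt})_{k,t}$.

An index is *compatible* with $w$ if $1\le2^{b_k}\le3\lambda\sqrt\rho$ and $|a_{kt}-2^{b_k}u_{kt}(w_k)|\le\Delta$ throughout. The destination outputs the tuple of a fitting compatible pair.

**Theorem 2.** *Suppose $Kr'\le1-K/T$. Then the optimal diversity of the noncoherent MARC satisfies $d\le d^\star(r')$. This remains true for a full-duplex relay that knows the user-relay channels. With a half-duplex relay and no channel knowledge,*
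$$d=d^\star(r')$$
*in each of the following cases:*

- *(a) $L$ is even, $L\ge2K+6$, and $Kr'\le\frac12-\frac3L$.*
- *(b) $K+1$ divides $L$, and $r'\ge\frac1{K+1}$.*
- *(c) $K=2$, $r\in(\frac14,\frac13)$ is fixed, and $T$ is sufficiently large.*

*Proof.* *Converse.* Apply Lemma 1 with $n=1$ and $M=K+1$. The extra row is the relay's signal, and $\omega$ consists of the user-relay channels and the relay's noise. Taking all users and all rows, Lemma 2 with $u=Kr'$ gives $d\le(K+1)(1-Kr')$.

The bound $2(1-r')$ is needed only for $r'\le1/(K+2)\le1/4$. Take $\mathcal S=\{k\}$, and let $\mathcal A$ consist of user $k$ and the relay. There are two cases.

- If every exponent is at least $r'$, then $F_p(r')=Tr$, and $\theta=r'$ costs at most $2(1-r')$.
- Otherwise, choose $k$ so that $\mathcal A$ contains an exponent below $r'$. Then $\theta=0$ costs at most $1+r'\le2(1-r')$.

*Achievability: common steps.* Except with negligible probability, all fading coefficients and noise samples have modulus at most $\lambda$. On this event the true pair fits, and the relay's vector $a$ in Protocol A, or its index in Protocol B, is compatible with the true tuple.

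Define independent exponents by
$$\rho^{\alpha_k}=1+|\hat h_k|^2,\qquad \rho^{\beta_k}=1+|\hat g_k|^2,\qquad \rho^{\gamma}=1+|\hat h_0|^2 .$$
Each is at most $1+o(1)$, and is at most $x$ with probability $\dot\le\,\rho^{-(1-x)}$.

Consider tuples $w'$ that are wrong exactly on $\mathcal S$, with $|\mathcal S|=s$. There are $\doteq\rho^{Lsr'}$ of them. Put $\alpha=\max_{k\in\mathcal S}\alpha_k$ and $\beta=\max_{k\in\mathcal S}\beta_k$.

If a test contains a fresh code symbol whose coefficient has exponent $x$, it is passed with conditional probability $\dot\le\,\rho^{-x}$. We condition on the fading and noise, then expose the symbols of the listening slots, and then the remaining symbols. The relay's index and all compatibility relations are fixed before the last stage. In each slot we use the fresh symbol with the largest coefficient.

*Protocol A.* Assume $L\ge2K$. Put $\tau=\ell/L$ and $\kappa_s=\max\{s+1,\,1/(1-\tau)\}$, so that $\kappa_s\le L$. An error requires one of three events.

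(E1) A pair $(w',w')$ fits. Its relay codeword is fresh, so each candidate passes with probability $\dot\le\,\rho^{-LI}$, where
$$I=\tau\alpha+(1-\tau)\max(\alpha,\gamma).$$
The fading exponent is $s(1-\alpha)+1-\gamma$. It is at least $s+1-\kappa_sI$, because
$$s\alpha+\gamma\le(s+1)\alpha+(\gamma-\alpha)^+,\qquad I=\alpha+(1-\tau)(\gamma-\alpha)^+ .$$
The union bound, truncated at one, therefore has exponent at least
$$\inf_I\big[s+1-\kappa_sI+L(I-sr')^+\big]\ge s+1-\kappa_ssr' .$$

(E2) The index is $a$, and $(w',a)$ is compatible and fits. Now
$$I=\tau\max(\alpha,\beta)+(1-\tau)\alpha\ge(\alpha+\beta)/2 .$$
The fading exponent is $s(2-\alpha-\beta)\ge2s(1-I)$. Since $2s\le L$, this event has exponent at least $2s(1-sr')$.

(E3) The index is $a$, and a compatible pair $(w',a')$ with $a'\ne a$ fits. Each tuple has $\dot\le\,\rho^K$ compatible vectors, because each of the $K$ pilot entries has $\dot\le\,\rho$ possible values. The calculation for (E1), with this extra factor, gives exponent $s+1-\kappa_s(sr'+K/L)$, conditionally on any value of $\hat g$.

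Event (E3) also requires a second tuple compatible with $a$. Let $\mathcal B$ be the event that
$$\ell\max_{k\in\mathcal S'}\beta_k<L|\mathcal S'|r'+2$$
for some nonempty $\mathcal S'$. Outside $\mathcal B$, a second compatible tuple exists with probability $\dot\le\,\rho^{-2}$. The event $\mathcal B$ depends only on $\hat g$, and $\Pr(\mathcal B)\,\dot\le\,\rho^{-G}$, where
$$G=\Big(\min_{1\le s\le K}s\Big[1-\frac{Lsr'+2}{\ell}\Big]\Big)^+ .$$
Combining the three events,
$$d\ge\min_{1\le s\le K}\min\Big\{2,\ \ 2s(1-sr'),\ \ s+1-\kappa_ssr'-\Big(\frac{\kappa_sK}{L}-G\Big)^+\Big\}. \tag{10}$$

In case (a), take $\ell=L/2$, so that $\kappa_s=s+1$. The function $s(1-2sr'-4/L)$ is concave in $s$. It is at least $2K/L$ at $s=K$ by the assumption on $r'$, and at $s=1$ by that assumption and $L\ge2K+6$. Hence $G\ge2K/L$, and the last term of (10) is at least
$$2(1-r')+(s-1)\big[1-(s+2)r'-K/L\big].$$
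The bracket is at least
$$\frac{(K-2)L+6K+12-2K^2}{2KL}>0 .$$
Also $2s(1-sr')\ge(s+1)(1-sr')$, which is at least the last term. Thus $d\ge2(1-r')$.

In case (c), note that
$$r\Big(6-\frac1{1-2r}\Big)-1=\frac{(4r-1)(1-3r)}{1-2r}>0 .$$
We can therefore fix $\tau_0\in(2r,2/3)$ with $r\big(6-1/(1-\tau_0)\big)>1$. Take $\ell=\lfloor\tau_0L\rfloor$. As $T\to\infty$, we have $r'\to r$, and $G$ has a positive limit, so the positive parts in (10) vanish.

For large $T$, the last term of (10) equals $3(1-2r')$ when $s=2$. When $s=1$ it equals $2-r'/(1-\tau)>3(1-2r')$. The other terms are at least $3(1-2r')$ because $r'>1/4$.

*Protocol B.* Each tuple now has only $\doteq1$ compatible indices. A wrong candidate passes with probability $\dot\le\,\rho^{-\ell I}$, where
$$I=\begin{cases}\sum_{k\in\mathcal S}\max(\alpha_k,\beta_k)+\alpha,&\text{if it uses the true index},\\[2pt] \sum_{k\in\mathcal S}\alpha_k+\max(\alpha,\gamma),&\text{otherwise}.\end{cases}$$
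The respective fading exponents are
$$\sum_{k\in\mathcal S}(2-\alpha_k-\beta_k)\qquad\text{and}\qquad\sum_{k\in\mathcal S}(1-\alpha_k)+1-\gamma .$$
Both are at least $s+1-I$. For the first, write $\alpha_k+\beta_k$ as a maximum plus a minimum, and bound one of the minima by $\alpha$ and the others by one.

There are $\doteq\rho^{\ell s(K+1)r'}$ candidates, and $\ell\ge1$. The truncated union bound gives
$$d\ge\min_{1\le s\le K}\big[s+1-s(K+1)r'\big]. \tag{11}$$
For $r'\ge1/(K+1)$ the minimum is attained at $s=K$ and equals $(K+1)(1-Kr')$. This proves case (b).

In both protocols the code symbols are bounded by $\sqrt\rho$, so every realization of the codebooks meets the energy constraints. Some realization performs at least as well as the ensemble average. ∎

## III. Discussion

For comparison, the coherent MAC has diversity $\min_{\mathcal S}d_{|\mathcal A(\mathcal S)|,n}(r_{\mathcal S})$ [3]. The coherent two-user MARC has diversity $d^\star(r)$ [6], and MAF achieves $\min\{2-3r,\ 3(1-2r)\}$ [1]. The results above lead to the following observations.

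1. The choice $p\equiv1$ in (3) gives the coherent MAC trade-off with all rates multiplied by $T/(T-M)$. This is the performance of orthogonal full-power pilots. In parts 1 and 2 of Corollary 1, no code does better.

2. Near full load, layering is strictly better. With one receive antenna, full-power pilots leave $T-K$ data dimensions. The optimum $KTr_{\max}$ is the harmonic mean of $T-1,\dots,T-K$. For $K=4$ and $T=16$, it is about $13.4$ instead of $12$. For long blocks, the overhead falls from $K$ symbols to about $(K+1)/2$.

3. In the ranges of Theorem 2, the relay raises the light-load diversity factor from $1$ to $2$ and the heavy-load factor from $K$ to $K+1$. The overhead rises only from $K$ symbols to $K+1$. The amortization argument of [1] therefore survives the cost of learning the channel.

4. Training the coherent protocols in the usual way costs more. With MAF, the destination has $2K$ coefficients to learn. With plain quantization, the unknown user-relay channels produce the factor $\rho^K$ in (E3). Protocol A incurs this factor only when the relay's own channels are poor. Protocol B removes those channels, up to logarithmic factors, before forwarding.

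5. For two users, (11) is exactly the MAF curve evaluated at $r'$. Cases (a)–(c) together determine the optimum at every fixed $r\in(0,\frac12)\setminus\{\frac14\}$, for all sufficiently large $T\equiv3\pmod6$.

6. Some cases remain open. For $M\le T<2M+n-1$, we prove (3) only as an upper bound. For the MARC, exact equality is not proved outside (a)–(c). This leaves an intermediate range of loads for $K\ge3$, the point $r=1/4$ for $K=2$, block lengths that fail the divisibility conditions, and the range $Kr'>1-K/T$. When $L\ge2K$ is even and $Kr'\le1-K/T$, bound (10) with $\ell=L/2$ still gives
$$d^\star(r')-\frac{K(K+1)}L\ \le\ d\ \le\ d^\star(r').$$

## IV. Conclusion

For $T\ge2M+n-1$, the noncoherent multi-access channel has an exact diversity-multiplexing trade-off, attained by layered pilots and governed by one power exponent per antenna. The converse allows arbitrary dependence among the transmitted signals, so it also applies to relays. In the stated ranges of light and heavy load, a shared half-duplex relay delivers its full cut-set diversity with no channel knowledge at any terminal, at a cost of one symbol per block.

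## References

[1] D. Chen, K. Azarian, and J. N. Laneman, "A case for amplify-forward relaying in the block-fading multi-access channel," arXiv:cs/0701053, 2007.

[2] L. Zheng and D. N. C. Tse, "Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inf. Theory*, vol. 49, no. 5, 2003.

[3] D. N. C. Tse, P. Viswanath, and L. Zheng, "Diversity-multiplexing tradeoff in multiple-access channels," *IEEE Trans. Inf. Theory*, vol. 50, no. 9, 2004.

[4] K. Azarian, H. El Gamal, and P. Schniter, "On the optimality of the ARQ-DDF protocol," arXiv:cs/0602048, 2006.

[5] M. Yuksel and E. Erkip, "Multiple-antenna cooperative wireless systems: A diversity-multiplexing tradeoff perspective," *IEEE Trans. Inf. Theory*, vol. 53, no. 10, 2007.

[6] M. Lei and M. R. Soleymani, "Diversity multiplexing tradeoff of the half-duplex slow fading multiple access channel based on generalized quantize-and-forward scheme," arXiv:1406.4928, 2014.

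[7] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, vol. 57, no. 4, 2011.

[8] T. L. Marzetta and B. M. Hochwald, "Capacity of a mobile multiple-antenna communication link in Rayleigh flat fading," *IEEE Trans. Inf. Theory*, vol. 45, no. 1, 1999.

[9] L. Zheng and D. N. C. Tse, "Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel," *IEEE Trans. Inf. Theory*, vol. 48, no. 2, 2002.

[10] L. Zheng and D. N. C. Tse, "The diversity-multiplexing tradeoff for non-coherent multiple antenna channels," in *Proc. Allerton Conf.*, 2002.

[11] K.-H. Ngo, S. Yang, and M. Guillaud, "The optimal DoF region for the two-user non-coherent SIMO multiple-access channel," arXiv:1806.04102, 2018.

[12] M. Fadel and A. Nosratinia, "Coherence disparity in broadcast and multiple access channels," arXiv:1607.07158, 2016.

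[13] J. Sebastian and S. Diggavi, "Generalized degrees of freedom of noncoherent diamond networks," arXiv:1802.02667, 2018.

[14] G. S. Rajan and B. S. Rajan, "Leveraging coherent distributed space-time codes for noncoherent communication in relay networks via training," arXiv:0804.3155, 2008.

[15] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, no. 5, 2010.

[16] M. Fiedler, "Bounds for the determinant of the sum of Hermitian matrices," *Proc. Amer. Math. Soc.*, vol. 30, 1971.
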